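\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{\underline{Spec}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mfp}{\mathfrak{P}}
\newcommand{\mff}{\mathfrak{F}}
\newcommand{\sm}{\mathrm{sm}}

\title{Genus six curves, plane sextics, and stable pairs}
\author{Claude}
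\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period map of Artebani and Kond\=o for curves of genus six is undefined at special curves. Goluboff resolved it, away from the hyperelliptic locus, by a smooth Deligne--Mumford stack of stable pairs. We give a simpler proof of his theorem. One construction with plane sextics produces pairs for all curves that are neither hyperelliptic nor bielliptic. Smoothness of the stack is deduced from the finiteness of automorphism groups, and the period map is extended by a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Artebani and Kond\=o \cite{AK11} attach a period point to a general complex curve $C$ of genus six. Such a curve lies in $|-2K_{\Sigma_5}|$ on the smooth quintic del Pezzo surface $\Sigma_5$, and it determines the pair $(\Sigma_5,C)$ \cite{SB89}. The double cover of $\Sigma_5$ branched along $C$ is a $K3$ surface, and the anti-invariant part of its second cohomology is a lattice $\Lambda$ of signature $(2,15)$. Put
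\[
\DD=\{[\eta]\in\PP(\Lambda_\C):\eta^2=0,\ \eta\cdot\bar\eta>0\},\qquad \Gamma=O(\Lambda).
\]
Taking periods gives a birational map $\varphi:\M_6\dashrightarrow\DD/\Gamma$. We write $(\DD/\Gamma)^*$ for the Satake--Baily--Borel compactification. Its boundary $\partial$ has dimension one \cite[Section 4]{AK11}.

The construction fails for the \emph{special} curves: hyperelliptic, trigonal, bielliptic and plane quintic. Similar indeterminacies were resolved by Shah for plane sextics \cite{Sh80} and by Artebani in genus three \cite{Ar09}. Goluboff \cite{Go18} treated genus six using the stable pairs of Hacking \cite{Ha04} and Deopurkar--Han \cite{DH21}. Later Zhao \cite{Zh22}, by computing the wall crossings of K-moduli spaces, obtained a related space whose smooth curves are those that are neither hyperelliptic nor bielliptic.

Let $\mfp$ be the component of the stack of stable pairs that contains the pairs $(\Sigma_5,C)$. Section~\ref{sec:moduli} recalls the definitions.

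\begin{definition}[\cite{Go18}]\label{def:P0}
The open substack $\mfp_0\subset\mfp$ consists of the pairs $(X,D)$ for which
\begin{enumerate}
\item each singular point of $X$ is du Val, a cyclic quotient of index two, or simple elliptic;
\item $D$ lies in the smooth locus of $X$ and has only ADE singularities.
\end{enumerate}
The open substack of $\mfp_0$ where $D$ is smooth is denoted $\mfp_0^{\sm}$.
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{Go18}.

\begin{theorem}[Goluboff]\label{thm:main}
The stack $\mfp_0$ is smooth and Deligne--Mumford. The forgetful map $j:(X,D)\mapsto D$ is birational, and there is a morphism $\tilde\varphi$, extending the double cover construction, that makes the diagram
\[
\begin{tikzcd}[column sep=small]
& \mfp_0 \arrow[dl, dashed, "j"'] \arrow[dr, "\tilde\varphi"] & \\
\overline{\M}_6 \arrow[rr, dashed, "\varphi"] & & (\DD/\Gamma)^*
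\end{tikzcd}
\]
commute. The restriction of $j$ to $\mfp_0^{\sm}$ is a surjective morphism onto $\M_6\setminus\mathcal H_6$, where $\mathcal H_6$ is the hyperelliptic locus.
\end{theorem}

The proof differs from the original in three places.

\emph{Surjectivity.} In \cite{Go18}, plane quintics and trigonal curves are marked and stratified by partitions and Maroni invariants. Stability is then checked by intersection computations on the resulting blow-ups. We use only that the curve is a component of a plane sextic with ADE singularities, up to normalization. A single short argument then covers plane quintics, trigonal curves and non-special curves together.

\emph{Smoothness.} Because $D\sim-2K_X$, the obstruction space $H^2(X,T_X)$ is dual to the space of vector fields vanishing along $D$. A stable pair has no such vector fields. This observation replaces the unobstructedness theorem of Hacking--Prokhorov \cite{HP10}, and we need no vanishing theorem and no lifting of Picard groups.

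\emph{The period map.} In place of Shah's theory of insignificant limit singularities \cite{Sh79}, we show that periods leave every compact set near a simple elliptic point. The locus where this happens is too small to support any indeterminacy.

We also prove two facts that the theorem requires and that are not argued in \cite{Go18}. The simple elliptic points that occur have degree five (Lemma~\ref{lem:cone}), and no pair in $\mfp_0^{\sm}$ carries a hyperelliptic curve (Proposition~\ref{prop:j}).

Several ingredients come from earlier work. The plane models are classical, and those we use appear in \cite[Sections 1 and 3]{AK11}. The passage from sextics with ADE singularities to del Pezzo surfaces of index at most two is due to Alexeev and Nikulin \cite{AN06}. Serre duality is applied to $H^2(X,T_X)$ in \cite{HP10}, following Manetti, although the dual space is shown to vanish there by other means. Lemma~\ref{lem:cone} adapts an argument of Hidaka and Watanabe \cite{HW81}, and the tori in Proposition~\ref{prop:period} are the usual ones for type II degenerations. From \cite{Go18} we keep the cones for bielliptic curves, and the plan of deforming first the singularities, then the surface, then the curve.

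Section~\ref{sec:curves} describes the models of genus six curves that we need. Section~\ref{sec:moduli} recalls stable pairs and proves a criterion for smoothness and smoothability. Section~\ref{sec:proof} constructs the pairs and proves Theorem~\ref{thm:main}.

\section{Geometry of genus six curves}\label{sec:curves}

\subsection{Plane sextics}
A reduced curve on a smooth surface has only ADE singularities if and only if it has no point of multiplicity at least four, and no triple point with a triple point infinitely near to it \cite[II.8]{BHPV}.

\begin{lemma}\label{lem:sextic}
Let $C$ be a smooth curve of genus six that is neither hyperelliptic nor bielliptic. Then $C$ is the normalization of a component of a reduced plane sextic with only ADE singularities.
\end{lemma}

\begin{proof}
The Brill--Noether number $\rho(6,2,6)$ is zero, so $C$ has a line bundle $L$ of degree six with $h^0(L)\ge3$ \cite[Chapter V]{ACGH}. A net in $|L|$, with its base points removed, maps $C$ with some degree $e$ onto a plane curve of degree $d\geq2$, where $de\le6$. If $e=2$, the image is rational or a smooth cubic, so $C$ is hyperelliptic or bielliptic. Hence $e=1$ or $e=3$.

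If $e=3$, then $L=2A$ for a $g^1_3$ $A$. This $g^1_3$ is unique, since a second one would map $C$ birationally onto a curve of bidegree $(3,3)$ in $\PP^1\times\PP^1$, whose arithmetic genus is four. For every $p\in C$, the bundle $K_C-A-p$ has degree six and $h^0=h^0(A+p)+1\ge3$. It equals $2A$ for at most one $p$. Replacing $L$ by such a bundle, we may assume $e=1$.

Now $d\geq 5$ by the genus formula. If $d=5$, the image is smooth, and we add a transverse line. If $d=6$, the $\delta$-invariants of the image sum to $10-6=4$. A point of multiplicity at least four would contribute at least six, and so would two infinitely near triple points. Hence all the singularities are ADE.
\end{proof}

\subsection{Bielliptic curves}\label{sub:cone}
Let $L$ be a line bundle of degree five on an elliptic curve $E$. We call the cone $X\subset\PP^5$ over the embedding $E\subset\PP^4$ given by $|L|$ a \emph{quintic cone}. Its vertex is a simple elliptic singularity of degree five. The complement of the vertex is the total space of $L$, whose canonical bundle is the pullback of $L^{-1}$. Thus $\omega_X=\OO_X(-1)$ and $K_X^2=5$. The resolution is ruled over $E$ and the vertex has geometric genus one, so $\chi(\OO_X)=1$.

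Let $y$ be the fibre coordinate of $L$. After completing the square, a reduced curve $D\in|-2K_X|$ that misses the vertex has an equation
\begin{equation}\label{eq:biell}
y^2=b,\qquad 0\ne b\in H^0(E,L^2)\cong\C^{10}.
\end{equation}
Conversely, a double cover of an elliptic curve by a curve of genus six has ten branch points, so it is of the form \eqref{eq:biell}. Since $(E,L)$ has one modulus and $b$ matters only up to scale, these pairs $(X,D)$ depend on at most $10$ parameters.

\section{Moduli of stable pairs}\label{sec:moduli}

\begin{definition}[{\cite[Section 2]{DH21}}, type $(1,2)$]
A \emph{stable pair} consists of a connected, reduced, projective Cohen--Macaulay surface $X$ with $\chi(\OO_X)=1$ and an effective Weil divisor $D\sim-2K_X$ with no component in the singular locus. We require that, for some $\epsilon>0$, the pair $(X,(\frac12+\epsilon)D)$ be semi-log canonical and $K_X+(\frac12+\epsilon)D$ be ample.
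\end{definition}

The ampleness condition says that $-K_X$, or equivalently $D$, is ample. Families $(\mathcal X,\mathcal D)$ are required to be flat, proper and \emph{$\Q$-Gorenstein}: all reflexive powers of the relative dualizing sheaf and of $\OO(\mathcal D)$ commute with base change. The index condition of \cite{DH21} is automatic for type $(1,2)$.

\begin{theorem}[{\cite[Section 2]{DH21}}]\label{thm:DH}
Families of stable pairs form a Deligne--Mumford stack $\mff$, locally of finite type over $\C$.
\end{theorem}

The pairs with $X\cong\Sigma_5$ form an open substack of $\mff$. It is parametrized by an open subset of $|-2K_{\Sigma_5}|=\PP^{15}$, so it is irreducible, and it has dimension $15$ because $\operatorname{Aut}\Sigma_5$ is finite. Its closure is $\mfp$.

We call a stable pair \emph{mild} if $K_X^2=5$ and conditions (1) and (2) of Definition~\ref{def:P0} hold. We do not assume that a mild pair lies in $\mfp$. We will use the following standard facts.

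\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item[(a)] A log terminal surface singularity with $2K$ Cartier is du Val or a cyclic quotient $\frac1{4n}(1,2n-1)=\{xy=z^{2n}\}/\{\pm1\}$ of index two \cite{AN06}.
\item[(b)] For the singularities in \textup{(a)}, and for simple elliptic singularities of degree five, the versal $\Q$-Gorenstein deformation has smooth base and smooth general fibre \cite[Section 2]{HP10}, \cite[Section 9]{Pi74}.
\item[(c)] If $X$ is a normal projective surface with $H^2(X,T_X)=0$, then the map from deformations of $X$ to deformations of its singular points is smooth \cite[Proposition 6.4]{Wa81}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:cone}
If $(X,D)$ is mild, then $X$ is log terminal or a quintic cone.
\end{lemma}

\begin{proof}
Suppose that $X$ has a simple elliptic point. Let $\mu:Y\to X$ be the minimal resolution and $E$ the elliptic curve over that point. Then
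\[
H:=-\mu^*K_X=-K_Y-E-\Delta,
\]
where $\Delta\ge0$ is supported on the other exceptional curves. The divisor $H$ is nef, and it is positive on every non-exceptional curve. We have $K_Y\cdot H=-5<0$ and $\chi(\OO_Y)\le\chi(\OO_X)-1=0$. So $Y$ is fibred over a curve of positive genus, with general fibre $F\cong\PP^1$. The curve $E$ is not in a fibre, and $0<H\cdot F\le2-E\cdot F$. Hence $E$ is a section.

In any fibre, let $G$ be the component that meets $E$. It is not exceptional, because $E$ is a connected component of the exceptional locus. Therefore
\[
0<H\cdot G\le-K_Y\cdot G-1=G^2+1,
\]
so $G$ is the whole fibre. Thus $Y$ is a $\PP^1$-bundle over $E$, and $\mu$ contracts only $E$. It follows that $5=(K_Y+E)^2=-E^2$. The bundle splits, since $L=\OO_E(-E)$ has $H^1(E,L)=0$. So $X$ is the quintic cone defined by $(E,L)$.
\end{proof}

\begin{theorem}\label{thm:smooth}
If $(X,D)$ is mild, then $\mff$ is smooth at $(X,D)$, and $(X,D)$ lies in $\mfp$.
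\end{theorem}

\begin{proof}
On the smooth locus $X^\circ$ we have $\Omega^1\cong T\otimes\omega$ and $\omega^2\cong\OO(-D)$. Serre duality and reflexivity give
\[
H^2(X,T_X)^\vee=\Hom(T_X,\omega_X)=H^0(X^\circ,\Omega^1\otimes\omega)=H^0(X,T_X(-D)).
\]
A vector field vanishing along $D$ is an infinitesimal automorphism of $(X,D)$. It is zero because $\mff$ is Deligne--Mumford. Hence $H^2(X,T_X)=0$.

Consider the forgetful maps between $\Q$-Gorenstein deformation spaces
\[
\operatorname{Def}(X,D)\longrightarrow\operatorname{Def}(X)\longrightarrow\prod_{x\in\operatorname{Sing}X}\operatorname{Def}(X,x).
\]
The second is smooth by Proposition~\ref{prop:facts}(c), since being $\Q$-Gorenstein is a condition at the singular points. The obstructions for the first lie in $H^1(D,\OO_D(D))$, since $D$ is Cartier. By adjunction, $\omega_D=\OO_D(-K_X)$ is ample and $\OO_D(D)=\omega_D^2$. The obstruction space is therefore dual to $H^0(D,\omega_D^{-1})$, which vanishes because $D$ is reduced. So both maps are smooth.

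By Lemma~\ref{lem:cone} and Proposition~\ref{prop:facts}(b), the last space is smooth and its general point smooths every singularity. Hence $\operatorname{Def}(X,D)$ is smooth, and its general point is a pair whose surface is smooth with $-K$ ample and $K^2=5$. That surface is $\Sigma_5$.
\end{proof}

\begin{remark}\label{rem:open}
Mildness is an open condition. This is clear for condition (2), and for log terminal $X$ it follows from Proposition~\ref{prop:facts}(a). A small deformation of a quintic cone is normal and Gorenstein with $-K$ ample, so it has du Val singularities or is again a cone over an elliptic curve \cite{HW81}. Thus $\mfp_0$ is exactly the open substack of mild pairs in $\mff$.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

\subsection{Construction of pairs}

\begin{proposition}\label{prop:exist}
Every smooth non-hyperelliptic curve $C$ of genus six is isomorphic to the curve $D$ of some pair $(X,D)$ in $\mfp_0^{\sm}$.
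\end{proposition}

\begin{proof}
By Theorem~\ref{thm:smooth}, it is enough to find a mild pair. For this we need a surface $X$ with the allowed singularities, $\chi(\OO_X)=1$ and $K_X^2=5$, whose smooth locus contains an ample curve $D\cong C$ of class $-2K_X$. Such a pair is automatically stable, because $X$ is log canonical and $D$ is smooth. If $C$ is bielliptic, take the cone of Subsection~\ref{sub:cone}.

Otherwise, let $B\in|-2K_{\PP^2}|$ be the sextic of Lemma~\ref{lem:sextic}. Apply the canonical resolution \cite[III.7]{BHPV}: blow up a singular point of $B$, and replace $B$ by its strict transform, adding the exceptional curve if the point was triple. The new curve is again reduced, of class $-2K$, with ADE singularities, and it is smooth after finitely many steps. We obtain a smooth rational surface $Y$ and a smooth divisor
\[
C+R\in|-2K_Y|,
\]
where $R$ is disjoint from $C$ and may be empty. Adjunction gives $10=C\cdot(C+K_Y)=\frac12C^2$, so $C^2=20$.

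The bundle $\OO_C(C)$ is globally generated and $H^1(\OO_Y)=0$, so $|C|$ has no base points. Its Stein factorization is a birational morphism $\mu:Y\to X$ onto a normal projective surface. It contracts exactly the curves disjoint from $C$, including $R$. Hence $D=\mu(C)\cong C$ is an ample divisor in the smooth locus of $X$. Pushing forward $C+R$ gives $D\sim-2K_X$, so $2K_X$ is Cartier and $K_X^2=\frac14C^2=5$. Pulling back gives
\[
\mu^*K_X=K_Y+\tfrac12R.
\]
As $R$ is smooth, $X$ is log terminal. By Proposition~\ref{prop:facts}(a) its singularities are allowed. They are rational, so $\chi(\OO_X)=\chi(\OO_Y)=1$.
\end{proof}

\begin{example}
If $B$ has four nodes in general position, then $R=0$ and $X=\Sigma_5$. If $B$ is a smooth quintic together with a transverse line, or an irreducible sextic with an ordinary triple point and a node, then $R$ is a single $(-4)$-curve. For general $B$ of these two kinds we recover the general members of the boundary divisors $\mathcal Z_1$ and $\mathcal Z_2$ of \cite{Go18}.
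\end{example}

\subsection{Proof of the main theorem}
The stack $\mfp_0$ is Deligne--Mumford by Theorem~\ref{thm:DH} and smooth by Theorem~\ref{thm:smooth}. The map $j$ is birational because a general curve of genus six comes from a unique pair $(\Sigma_5,C)$, as recalled in the introduction. The remaining assertions of Theorem~\ref{thm:main} are Propositions~\ref{prop:period} and~\ref{prop:j}.

For $(X,D)$ in $\mfp_0$, let $S=\Spec_X(\OO_X\oplus\omega_X)$ be the double cover branched along $D$, and let $\iota$ be its involution.

\begin{lemma}\label{lem:K3}
We have $\omega_S\cong\OO_S$. If $X$ is log terminal, then $S$ has du Val singularities and its minimal resolution is a $K3$ surface. If $X$ is a quintic cone, then $S$ has two simple elliptic points, which $\iota$ exchanges.
\end{lemma}

\begin{proof}
The first claim follows from $2K_X+D\sim0$. Over $D$, the surface $S$ has local equation $w^2=f$, where $f=0$ is smooth or ADE. Away from $D$, the cover is \'etale where $K_X$ is Cartier, and elsewhere it is the index one cover $xy=z^{2n}$. This gives the singularities. Finally $h^2(\OO_X)=h^0(\omega_X)=0$ and $\chi(\OO_X)=1$, so $h^1(\OO_S)=h^1(\OO_X)+h^1(\omega_X)=2h^1(\OO_X)=0$.
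\end{proof}

\begin{proposition}\label{prop:period}
The rational map $\varphi\circ j$ extends to a morphism $\tilde\varphi:\mfp_0\to(\DD/\Gamma)^*$. If $X$ is log terminal, then $\tilde\varphi(X,D)$ is the period point of the minimal resolution of $S$. If $X$ is a quintic cone, then $\tilde\varphi(X,D)\in\partial$.
\end{proposition}

\begin{proof}
Extensions are unique, so we may work on an \'etale chart $U\to\mfp_0$, where $U$ is a smooth variety of dimension $15$ carrying a family $(\mathcal X,\mathcal D)$. The line bundle $\omega_{\mathcal X/U}^{[2]}(\mathcal D)$ is trivial on fibres. After shrinking $U$ it is trivial, and then the double covers form a flat family $\mathcal S\to U$. In the same way we may assume that $\omega_{\mathcal S/U}$ has a generator. It gives a $2$-form $\sigma_u$ on the smooth locus of each fibre $S_u$.

Choose a dense Zariski open set $U^\circ\subset U$ on which $S_u$ is a smooth double cover of $\Sigma_5$ and $\phi=\varphi\circ j$ is its period point. Let $G\subset U\times(\DD/\Gamma)^*$ be the closure of the graph of $\phi|_{U^\circ}$. The Zariski and classical closures agree, so the fibre $G_u$ is the set of limits of sequences $\phi(u_n)$ with $u_n\in U^\circ$ and $u_n\to u$. Let $Z\subset U$ be the locus of quintic cones. By Subsection~\ref{sub:cone}, $\dim Z\le10$.

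\smallskip
\emph{Step 1: if $u\notin Z$, then $G_u$ is one point.}
By Lemmas~\ref{lem:cone} and~\ref{lem:K3}, $S_u$ has du Val singularities. So $\mathcal S$ has a simultaneous minimal resolution over a finite cover $U'$ of an analytic neighbourhood of $u$ \cite[Theorem 4.28]{KM98}. We may take $U'$ normal and connected, with a single point $u'$ over $u$, and so small that the resulting family of $K3$ surfaces can be marked. The preimage of $U^\circ$ is connected and dense. Over it, the anti-invariant lattice is therefore a constant sublattice $\Lambda$. By continuity, the period map of the marked family sends all of $U'$ into $\DD$. Every sequence $u_n\to u$ lifts to one converging to $u'$, so $G_u$ consists of the period point of $u'$.

\smallskip
\emph{Step 2: if $u\in Z$, then $G_u\subset\partial$.}
Let $u_n\to u$ with $u_n\in U^\circ$, and write $S_n,\sigma_n$ for $S_{u_n},\sigma_{u_n}$. Resolve one of the two simple elliptic points of $S_u$. The form $\sigma_u$ acquires a simple pole along the exceptional elliptic curve, so $\int\sigma_u\wedge\bar\sigma_u=\infty$. The family $\mathcal S\to U$ is differentiably trivial near any compact subset of the smooth locus of $S_u$. Hence
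\[
\|\sigma_n\|^2:=\int_{S_n}\sigma_n\wedge\bar\sigma_n\longrightarrow\infty.
\]

Choose a simple closed curve on the elliptic curve along which the residue of $\sigma_u$ has nonzero integral. A thin tube around it is a torus $\gamma$ in the smooth locus of $S_u$, with $\int_\gamma\sigma_u\neq0$. This torus can be moved off itself by changing the radius. It is also disjoint from $\iota\gamma$, which lies near the other elliptic point. For large $n$, transport $\gamma$ to a torus $\gamma_n\subset S_n$ and put $v_n=[\gamma_n]-\iota_*[\gamma_n]$. Then $v_n$ is an anti-invariant integral class with $v_n^2=0$. Since $\iota^*\sigma_n=-\sigma_n$,
\[
v_n\cdot\sigma_n=2\int_{\gamma_n}\sigma_n\longrightarrow2\int_\gamma\sigma_u\ne0.
\]
In particular $v_n\neq0$ for large $n$, and $v_n\cdot\sigma_n/\|\sigma_n\|\to0$.

Suppose that $\phi(u_n)$ converges in $\DD/\Gamma$. Identify the anti-invariant lattices with $\Lambda$ so that $[\sigma_n]$ converges in $\DD$. Fix a Euclidean norm on $\Lambda_\R$ that is at least $1$ on $\Lambda\setminus\{0\}$. Along a subsequence, $\sigma_n/\|\sigma_n\|\to\eta$ with $[\eta]\in\DD$, and $v_n/|v_n|\to v\ne0$ in $\Lambda_\R$. Then $v^2=0$ and $v\cdot\eta=0$. But $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$ span a positive plane, whose orthogonal complement in $\Lambda_\R$ is negative definite. This is a contradiction.

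\smallskip
\emph{Step 3.}
The projection $G\to U$ is projective and birational, and $U$ is smooth. If it is not an isomorphism, then it contracts a divisor $W\subset G$ \cite[Chapter 2, Section 4.4]{Sha13}. By Step 1, $W$ lies over $Z$, and by Step 2, $W\subset Z\times\partial$. This gives $14=\dim W\le10+1$, which is absurd. So $G$ is the graph of a morphism, and Steps 1 and 2 describe its values.
\end{proof}

\begin{proposition}\label{prop:j}
The map $j$ restricts to a surjective morphism $\mfp_0^{\sm}\to\M_6\setminus\mathcal H_6$.
\end{proposition}

\begin{proof}
For $(X,D)$ in $\mfp_0^{\sm}$, the curve $D$ is connected because it is ample, and $\deg\omega_D=2K_X^2=10$. So the universal curve defines a morphism $\mfp_0^{\sm}\to\M_6$. By Proposition~\ref{prop:exist}, its image contains $\M_6\setminus\mathcal H_6$. It remains to show that $D$ is never hyperelliptic. If $X$ is a quintic cone, this holds because $\omega_D=\OO_D(1)$ is very ample.

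Otherwise, let $\tilde S$ be the $K3$ surface resolving $S$. The involution $\iota$ lifts to $\tilde S$, acts by $-1$ on the $2$-form, and fixes pointwise a curve $C\cong D$. We use a theorem of Saint-Donat \cite[Sections 4--6]{SD74}. The system $|C|$ defines a morphism $\psi:\tilde S\to\PP^6$ that restricts to the canonical map of $C$. Either $\psi$ is an embedding outside the curves it contracts, which are disjoint from $C$, or it has degree two onto a rational surface.

If $C$ is hyperelliptic, we are in the second case. Let $\tau$ be the covering involution of $\psi$. It acts by $-1$ on the $2$-form, since the quotient is rational. It commutes with $\iota$, since $\iota$ preserves $|C|$. The reduced curve $C$ is the pullback of a hyperplane, so $\tau$ preserves $C$ but does not fix it pointwise. Thus $\tau|_C$ is the hyperelliptic involution, and $\iota\tau$ is a symplectic involution fixing the $14$ Weierstrass points of $C$. However, a symplectic involution of a $K3$ surface has exactly $8$ fixed points \cite{Ni79}: they are isolated, and each contributes $\frac14$ to the holomorphic Lefschetz number $2$. This contradiction completes the proof of the proposition and of Theorem~\ref{thm:main}.
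\end{proof}

\end{document}
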